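\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Vanishing dimensions without a gravitational wave cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Mureika and Stojkovic have proposed~\cite{detecting} that, if spacetime is a lattice which is $(2+1)$-dimensional at short distances~\cite{lattice}, the primordial gravitational wave (GW) spectrum ends at a maximum frequency. Their reason is that $2+1$ dimensional general relativity (GR) has no local degrees of freedom. Sotiriou, Visser and Weinfurtner~\cite{comment} identified two ways in which this can fail: the dimension that runs may be the spectral one, or the short-distance theory may differ from $2+1$ GR. They also doubted that one theory could resemble $2+1$ GR at short distances and 4-dimensional GR at long ones. The reply~\cite{reply} was that the prediction concerns the lattice scenario specifically.

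The closest gravitational models of that scenario use brane-induced gravity~\cite{DGP}, on one $(2+1)$-dimensional sheet~\cite{hao} or on a parallel stack~\cite{stack}. These works obtain the exchange amplitude between sources on the sheets, and~\cite{hao} notes that the bulk supplies propagating modes. As acknowledged in~\cite{stack}, matter confined to a parallel stack cannot move in the third direction. For that the sheets must intersect.

Here we solve linearized gravity exactly on a lattice of intersecting sheets, with or without a bulk. We find that the inference to a cutoff fails even when spacetime has exactly three dimensions and the action is exactly Einstein's.

{\em The lattice:} Place sheets on the hyperplanes $x^c=x_s$, where $c=0,1,2,3$ and $x^0=t$. Each of the four families is periodic, with finitely many sheets per period. Matter lives on the sheets, and gravity is governed by
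\begin{equation}
S=\frac{M^2}{2}\Big[\,b\!\int\! \sqrt{-g}\,R+\sum_s r_s\!\int_s\! \sqrt{|g_s|}\,R_s\Big].
\label{action}
\end{equation}
Here $g_s$ and $R_s$ are the metric and scalar curvature of a sheet, the $r_s$ are positive lengths, and $b$ is $0$ or $1$. The usual boundary terms are understood. The junctions carry no tension and no fields of their own.

For $b=1$ there is a bulk, but the sheet terms dominate the action at distances below $r_s$. For $b=0$ there is no bulk: the only variables are the sheet metrics, which must agree where sheets meet. We assume that the three timelike families are present, and that either $b=1$ or the spacelike family is present too.

Flat space is a solution, since it makes each term stationary. Our main result is that, for every such lattice, perturbations of this solution have three properties:

(i) Exactly two polarizations propagate, both with positive kinetic energy.

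(ii) The modes of small wavenumber are those of linearized 4-dimensional GR.

(iii) There are bounded solutions whose tidal field, measured within a sheet, contains arbitrarily high frequencies.

Write $g=\eta+h$. This also covers $b=0$, since compatible perturbations of the sheet metrics extend to a 4-dimensional tensor. With $\varepsilon$ the permutation symbol, and no sum on $c$, define
\begin{equation}
B_c=\varepsilon^{c\alpha\beta\gamma}\varepsilon^{c\alpha'\beta'\gamma'}\,h_{\alpha\alpha'}\,\partial_\beta\partial_{\beta'}h_{\gamma\gamma'} .
\end{equation}
Up to total derivatives, the quadratic part of $\sqrt{|g_s|}R_s$ is $B_i/4$ on a timelike sheet $x^i=x_s$, and $-B_0/4$ on a spacelike one. That of $\sqrt{-g}R$ is $(B_1+B_2+B_3-B_0)/4$. These are the standard antisymmetrized forms of the Fierz--Pauli Lagrangian. Therefore
\begin{align}
S_2&=\frac{M^2}{8}\!\int\! d^4x\Big[\sum_{i=1}^3\mu_i(x^i)B_i-\mu_0(t)B_0\Big],
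\label{quad}\\
\mu_c&=b+\sum_{s\,\in\,{\rm family}\ c} r_s\,\delta(x^c-x_s).
\end{align}
This action is invariant under $\delta h_{\alpha\beta}=\partial_\alpha\xi_\beta+\partial_\beta\xi_\alpha$.

{\em Exact solution:} Consider one spatial direction, with period $a$, and fix a Bloch phase $0<|\theta|\le\pi$. Let $V$ be the Hilbert space of functions with $f(x+a)=e^{i\theta}f(x)$ and norm squared $\int|f'|^2$. All one-dimensional integrals are over a period. Since $\theta\neq0$, differentiation maps $V$ isomorphically onto $L^2$, and $L^2$ onto the dual of $V$.

The form $\int\mu|f|^2$ is non-negative, and compact by the Arzel\`a--Ascoli theorem. So $V$ has an orthogonal basis with two kinds of element. The first kind solves the equation of a loaded string~\cite{krein},
\begin{equation}
-f''=k^2\mu f,\qquad \textstyle\int\mu|f|^2=1,\qquad k>0,
\label{string}
\end{equation}
and for these we set $\sigma=1$. The second kind has $\mu f=0$ and occurs only if $b=0$. For these we set $\sigma=0$ and choose $k=1$, $\int|f'|^2=1$. In both cases define $e^{(n)}=(ik)^{-n}\partial^n f$ for $n=0,1,2$. For basis labels $u,v$ we then have $\partial e^{(n)}=ik\,e^{(n+1)}$ and
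\begin{equation}
\int \bar e^{(n)}_u e^{(2-n)}_v=\delta_{uv},\qquad
\int \mu\,\bar e^{(0)}_u e^{(0)}_v=\sigma_u\delta_{uv}.
\label{ortho}
\end{equation}

Let $n_i$ count how many of the indices $\alpha,\beta$ equal $i$, and expand
\begin{equation}
h_{\alpha\beta}=\sum \hat h_{\alpha\beta}(t)\prod_{i=1}^3 e^{(n_i)}(x^i),
\label{expand}
\end{equation}
and likewise for $\xi_\alpha$. The sum runs over the three bases and includes $\prod_i\int d\theta_i/2\pi$. The expansion is complete, by the isomorphisms above. It allows a term $\delta(x^i-x_s)$ in $h_{ii}$, which a jump in $\xi_i$ removes. The idea of assigning one-dimensional spaces by counting indices comes from finite element theory~\cite{BGG}.

Now each term of $B_c$ contains every index other than $c$ exactly twice, and does not contain $c$. In a direction $i\neq c$ it therefore pairs $e^{(n)}$ with $e^{(2-n)}$. In the direction $i=c$ it pairs $e^{(0)}$ with $e^{(0)}$, and this is the only place where $\mu_i$ appears. These are precisely the integrals (\ref{ortho}). Thus $S_2$ is diagonal, and each mode has the Lagrangian
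\begin{equation}
L=\frac{M^2}{8}\Big[\sum_{i}\sigma_i\hat B_i-\mu_0(t)\hat B_0\Big].
\end{equation}
Here $\hat B_c$ is $B_c$ evaluated on $\hat h$, with $\partial_i\to ik_i$ and the first factor conjugated. The same replacement gives the gauge transformations.

Suppose first that some $\sigma_i$ vanishes, say $\sigma_1$. Since $k_1\ne0$, we can impose $\hat h_{1\alpha}=0$ algebraically. In each surviving term the two indices $1$ must then sit on the two derivatives, so $L$ has no time derivatives. A solution remains a solution when multiplied by any smooth function of time. Such modes carry no initial data and are pure gauge.

Otherwise all $\sigma_i=1$, and $L$ is invariant under joint rotations of $\hat h$ and ${\bf k}=(k_1,k_2,k_3)$. Turn ${\bf k}$ onto the third axis and impose $\hat h_{3\alpha}=0$. With $\hat h_{11}=\psi+h_+$, $\hat h_{22}=\psi-h_+$, $\hat h_{12}=h_\times$ and $k=|{\bf k}|$,
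\begin{align}
\frac{4L}{M^2}={}&\sum_{A=+,\times}\big(|\dot h_A|^2-\mu_0k^2|h_A|^2\big)
-|\dot\psi|^2+\mu_0k^2|\psi|^2\nonumber\\
&+k^2\big(|\hat h_{01}|^2+|\hat h_{02}|^2-2\,{\rm Re}\,\bar\psi\,\hat h_{00}\big).
\label{reduced}
\end{align}
Varying $\hat h_{00}$, $\hat h_{01}$ and $\hat h_{02}$ sets $\psi=\hat h_{01}=\hat h_{02}=0$. Varying $\psi$ then sets $\hat h_{00}=0$. What remains is
\begin{equation}
\ddot h_A+(k_1^2+k_2^2+k_3^2)\,\mu_0(t)\,h_A=0,
\label{wave}
\end{equation}
with a positive kinetic term. This proves (i).

{\em Long wavelengths:} Let $p=\theta/a$, and let $\bar\mu$ be the mean of $\mu$. The trial function $e^{ipx}$ shows that the lowest eigenvalue of (\ref{string}) obeys $k^2\le p^2/\bar\mu$. Since $\int|f'|^2=k^2$, its eigenfunction is constant over a period up to a relative error $O(\theta)$. The Fourier inequality $\int|f'|^2\ge p^2\int|f|^2$ then gives
\begin{equation}
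k^2=\frac{p^2}{\bar\mu}\,[1+O(\theta)].
\label{low}
\end{equation}
That inequality is thus asymptotically saturated, so $f$ and $f'$ approach a plane wave and its derivative. The cell average of $e^{(2)}=\mu f$ approaches $\bar\mu f$. By the min--max principle, all other eigenvalues are at least the lowest Dirichlet eigenvalue, which is positive.

Equation (\ref{wave}) is (\ref{string}) again, now in time. For small $k$ its solutions are therefore bounded, with Floquet frequency $\Omega^2\simeq\bar\mu_0\sum_ip_i^2/\bar\mu_i$. These modes are governed by (\ref{quad}) with each $\mu_c$ replaced by $\bar\mu_c$. Up to a constant factor, that is the Fierz--Pauli action for the flat metric ${\rm diag}(-\bar\mu_0,\bar\mu_1,\bar\mu_2,\bar\mu_3)$. This proves (ii).

{\em High frequencies:} Take a face $[0,\ell_1]\times[0,\ell_2]$ of a sheet $x^3=0$, bounded by junctions, and consider the tidal field
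\begin{equation}
{\cal E}(t)=\int_{\rm face}R_{0102}\,dx^1dx^2 .
\end{equation}
It is built from the metric of that sheet alone. A mode enters it through the factor
\begin{equation}
[f_1(\ell_1)-f_1(0)]\,[f_2(\ell_2)-f_2(0)]\,f_3(0).
\label{factor}
\end{equation}
This vanishes if any $\sigma_i=0$, so ${\cal E}$ is blind to the extra gauge modes. For the other modes $\hat R_{0102}=-\frac12\sum_AP^A_{12}\ddot h_A$. Here $P^A$ are the transverse traceless polarization tensors in the original axes, with $P^A_{ij}P^A_{ij}=2$. They satisfy
\begin{equation}
\sum_A(P^A_{12})^2=\frac{(k_2^2+k_3^2)(k_1^2+k_3^2)}{k^4}>0.
\label{pol}
\end{equation}

Choose long waves in the directions $1$ and $2$, so that the brackets in (\ref{factor}) are nonzero. For $0<|\theta|<\pi$ the functions $f$ and $\bar f$ are independent solutions of (\ref{string}). Their Wronskian is a nonzero constant, so $f$ has no zeros, and in particular $f_3(0)\neq0$. There are now two cases.

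If there are no spacelike sheets, then $b=1$ and $\mu_0=1$, and the frequency of a mode is $k$. Since $\mu_3\ge1$, the compact form above has infinite rank. Hence $k_3$ takes arbitrarily large values.

If there are spacelike sheets, with period $\tau$, choose a long wave in the third direction too. By (\ref{wave}), ${\cal E}\propto\mu_0h_A$, where $h_A$ is a bounded Floquet solution without zeros. So ${\cal E}$ is $e^{-i\Omega t}$ times a periodic distribution that contains delta functions. Its Fourier series cannot terminate, and the frequency $\Omega+2\pi n/\tau$ occurs for infinitely many $n$. This proves (iii).

The form of (\ref{action}) matters here. Keeping $\mu_0=1$ in (\ref{quad}) while deleting the constant parts of the $\mu_i$ gives a consistent linear theory with finitely many bands, and hence with a cutoff. But the covariant bulk term contributes to all four $\mu_c$ at once, so that theory does not arise from (\ref{action}).

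{\em Gravitons from three dimensions:} Set $b=0$. Take a cubic lattice of timelike sheets with spacing $a$ and $r_s=a$, and spacelike sheets with spacing $\tau$ and $r_s=\tau$. Spacetime is now a branched 3-dimensional space, and its action is that of 3-dimensional GR and nothing else. Away from the junctions, every solution is flat.

The solutions of (\ref{string}) are linear between sheets, and the jump condition gives $k_i=(2/a)|\sin(\theta_i/2)|$. Treating (\ref{wave}) in the same way,
\begin{equation}
\frac{1}{\tau^2}\sin^2\frac{\Omega\tau}{2}=\frac{1}{a^2}\sum_{i=1}^3\sin^2\frac{\theta_i}{2}.
\end{equation}
If $\tau<a/\sqrt3$, every mode is stable. At long wavelengths there are two gravitons, with unit speed and Planck mass $M$. So, at the linear level, the combination doubted in~\cite{comment} exists.

The dispersion relation has the form familiar from Regge calculus~\cite{regge}, although no field has been discretized. There are finitely many modes per cell, so in this example the high frequencies are harmonics. The tidal field is a train of impulses, with equal weight at every $\Omega+2\pi n/\tau$.

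Earlier constructions of 4-dimensional gravity from 3-dimensional slices attribute the waves to additional matter fields~\cite{deconstruct}. String-like degrees of freedom have also been found on a single multiway junction of 3-dimensional spacetimes~\cite{junction}. Here the junctions collectively carry the 4-dimensional graviton itself.

The derivation of (\ref{wave}) did not use the periodicity of $\mu_0$. The tensor equation of a Friedmann universe with scale factor $A(\eta)$ is (\ref{wave}) with $dt=d\eta/A^2$ and $\mu_0=A^4$. A varying density of spacelike sheets can therefore amplify GWs by the same mechanism as cosmic expansion.

{\em The spectrum of a static lattice:} Now set $b=1$, with no spacelike sheets and a cubic lattice of spacing $a$ and $r_s=r$. By (\ref{reduced}) the energy is positive and all modes are stable. Long GWs have speed squared $1/m$, where $m=1+r/a$. A scalar field confined to the sheets has speed squared $2/3$, because all three families contribute to its kinetic term and two to each gradient term. The two light cones agree at $r=a/2$.

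For every $0<r\le a/2$, GWs propagate at {\em every} frequency. To see this, set $a=1$. Equation (\ref{string}) is the Kronig--Penney problem also met in~\cite{stack}, and gives
\begin{equation}
\cos\theta=\cos k-\tfrac12kr\sin k .
\end{equation}
Write $k=n\pi+s$ with $0\le s<\pi$. The $n$th band is then given by $k\tan(s/2)\le2/r$. Its interior includes all $s>0$ with $k\tan(s/2)<4$.

For $n=0$ and $k=\pi/\sqrt3$ we have $k\tan(s/2)<2\tan(\pi/3)<4$. For $n\ge1$ and $k=\pi\sqrt{n^2+1}$ we have $s<\pi/2$, so $\tan(s/2)\le2s/\pi$ and
\begin{equation}
k\tan\frac s2\le\frac{2\pi\sqrt{n^2+1}}{n+\sqrt{n^2+1}}\le\frac{2\pi\sqrt2}{1+\sqrt2}<4 .
\end{equation}
Thus $k_i^2/\pi^2$ covers $(0,\frac13]$ and every interval $(n^2,n^2+1]$ with $n\geq1$. It follows that $\omega^2/\pi^2=\sum_ik_i^2/\pi^2$ covers $(N,N+1]$ whenever $N$ is a sum of three squares. It covers $(N,N+3]$ if none of the three squares is zero.

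As in other periodic problems~\cite{skriganov}, arithmetic closes the remaining gaps. By Legendre's theorem, an integer $j\geq0$ fails to be a sum of three squares exactly when $j=4^u(8v+7)$. In that case $j\equiv7$, $4$ or $0$ modulo $8$, and we take $N=j-1$, $j-1$ or $j-2$ respectively. Then $N\equiv3$ or $6$ modulo $8$, so $N$ is a sum of three squares but not of two. Hence $(j,j+1]$ is covered for every $j$. Only band interiors were used, where the waves travel and do not vanish on the sheets.

We can also compute how strongly these waves couple to matter, for any $r>0$. Put a point quadrupole $Q_{12}=Q_{21}=Q(t)$ on a sheet $x^3=0$, with interaction $-QR_{0102}$, and let it act for a finite time. The constrained variables in (\ref{reduced}) vanish once it is off. Each $h_A$ is an oscillator of mass $M^2/2$, driven by a force of magnitude $\frac12|\ddot Q\,P^A_{12}\,e^{(1)}e^{(1)}e^{(0)}|$.

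Average over the position of the source in the sheet, using (\ref{ortho}) and (\ref{pol}). With $\tilde Q=\int Qe^{i\omega t}dt$, the radiated energy is $\int_0^\infty|\tilde Q|^2\,dI(\omega)$, where
\begin{equation}
I(\omega)=\int_{k\le\omega}\!\!\frac{(k_2^2+k_3^2)(k_1^2+k_3^2)}{4M^2}\,d\nu(k_1)\,d\nu(k_2)\,d\rho(k_3).
\label{I}
\end{equation}
The measures $\nu$ and $\rho$ count the solutions of (\ref{string}), with weights $d\theta/(2\pi a)$ and $|f(0)|^2d\theta/2\pi$ respectively. The same function governs detection. A GW background with energy $w(\omega)$ per mode gives a mean square $R_{0102}$ on the sheet of $\int 2w\,\omega^{-2}dI$.

At low frequency, (\ref{low}) and $|f(0)|^2\simeq1/(am)$ give $d\nu\simeq\sqrt m\,dk/\pi$ and $d\rho\simeq dk/(\pi\sqrt m)$. The angular mean of (\ref{pol}) is $2/5$, so
\begin{equation}
I(\omega)\simeq\frac{\sqrt m\,\omega^7}{140\pi^2M^2}\qquad(\omega\to0).
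\end{equation}
For $m=1$ and $M^{-2}=8\pi G$ this is Einstein's quadrupole formula.

For high frequencies, note that the $n$th band lies in $[n\pi/a,(n+1)\pi/a)$ and has $\nu$-measure $1/a$. Hence $\nu([0,k])=k/\pi+O(1/a)$. Next, Parseval's identity in $L^2(\mu)$, applied to the indicator function of the point $x=0$, gives $\sum_n|f_n(0)|^2=1/r$. So $\rho$ has finite total mass $1/r$. Rescale ${\bf k}$ by $\omega$ in (\ref{I}). As $\omega\to\infty$, the measure $\nu/\omega$ tends to $dk/\pi$, while $\rho$ concentrates at $k_3=0$. The integral of $k_1^2k_2^2$ over a unit quarter disc is $\pi/96$, and so
\begin{equation}
I(\omega)\simeq\frac{\omega^6}{384\pi M^2r}\qquad(\omega\to\infty).
\label{high}
\end{equation}
The response loses just one power of frequency. Moreover, (\ref{high}) depends only on the $2+1$ dimensional Planck mass $M^2r$, so it is not reduced by weakening the bulk term at fixed $M^2r$. This is a lattice form of the van Dam--Veltman--Zakharov discontinuity~\cite{vdvz}, which is also visible in the single-sheet amplitude of~\cite{hao}.

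{\em Conclusions:} The triviality of $2+1$ GR on each sheet does not remove GWs from a lattice of sheets. None of the lattices considered here has a frequency cutoff. This includes one that is 3-dimensional everywhere and has the Einstein action alone, so neither of the two escapes offered in~\cite{comment} is needed. On the static cubic lattice with $r\le a/2$ there are waves at every frequency, and the imprint of the lost dimension is a change of one in a power-law index.

These statements concern linear perturbations of flat, rectangular, periodic lattices. The linear theory has more gauge symmetry than (\ref{action}), so nonlinear stability and strong coupling remain open. With spacelike sheets, short waves can be parametrically unstable for other choices of parameters, although not in the example above. Finally, we have not constructed a cosmological history, which would be needed to predict the amplitude of a relic background. What we have shown is that the lower-dimensional regime can produce, carry and detect GWs, which is what the argument of~\cite{detecting} excludes.

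\end{document}
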